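\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{corol}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem*{ProbA}{Problem A}
\newtheorem*{ProbB}{Problem B}
\newtheorem{prob}{Problem}
\newcommand{\rr}{\mathbb R}
\newcommand{\zz}{\mathbb Z}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cala}{\mathcal A}

\begin{document}

\title[Superintegrable metrics in arbitrary dimension]{Superintegrable metrics in arbitrary dimension: topology and analyticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study metrics on $n$-manifolds whose geodesic flows have $2n-1$ independent integrals polynomial in momenta. No assumption is made on $n$, on the degrees, or on symmetries. We show that a complete Riemannian manifold of this kind is either compact, with periodic geodesic flow, or contractible. In the second case it is homeomorphic to $\rr^n$ if the metric is analytic.

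We also show that every smooth superintegrable Riemannian metric is real-analytic on an open dense set. This is false in Lorentzian signature, and we identify the structure responsible for the failure.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Definitions and statement of the problem}
Throughout, $M$ is a connected manifold of dimension $n\ge2$, and $g$ is a $C^\infty$ metric on it, Riemannian unless stated otherwise. We put $H=\frac12g^{ij}p_ip_j$. By an \emph{integral} we mean a function $F$ on $T^*M$, polynomial in momenta and with smooth coefficients, such that $\{H,F\}=0$.

The metric is \emph{superintegrable} if there are integrals
\[
F_1=H,\ F_2,\ \dots,\ F_{2n-1}
\]
whose differentials are linearly independent at one point. Homogeneous components of an integral are integrals, so we may assume that $F_i$ is homogeneous, of some degree $d_i$.

\begin{ProbA}
Which manifolds carry a complete superintegrable metric, and how do its geodesics behave?
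\end{ProbA}

Most of what is known concerns surfaces or integrals of low degree. Koenigs \cite{Koe} described the surfaces with quadratic integrals. Matveev and Shevchishin \cite{MS} described those with a linear and a cubic integral, and discovered non-round examples on $S^2$. Their work was continued in \cite{VDS,Va,DMPS}, where many non-compact examples and examples of higher degree can be found. In dimension $n>2$ there is a structure theory for quadratic integrals, see \cite{KSV}.

The topological obstructions to integrability of Kozlov \cite{Ko} and Taimanov \cite{Ta} concern compact manifolds. That the geodesics of a \emph{closed} superintegrable manifold are closed is stated in \cite[\S1.3]{MS} and \cite[\S8.2]{BKM}. For the geodesics along which the integrals are independent it follows from Nekhoroshev's theorem \cite{Ne}. We know of no general result on non-compact manifolds.

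\subsection{Main result: topology of complete superintegrable manifolds}
Put $N=4\,d_2d_3\cdots d_{2n-1}$.

\begin{thm}\label{main}
Let $g$ be a complete superintegrable metric on $M$. Then exactly one of the following holds.
\begin{itemize}
\item[(i)] $M$ is compact, all unit speed geodesics have a common period, and $\pi_1(M)$ has at most $2N$ elements.
\item[(ii)] $M$ is contractible, no geodesic ray stays in a compact set, and almost every pair of points is joined by at most $N$ geodesic segments.
\end{itemize}
If in case {\rm(ii)} the metric is real-analytic, then the geodesic flow on the unit cotangent bundle is proper, $M$ is homeomorphic to $\rr^n$, and $M$ is diffeomorphic to $\rr^n$ if $n\ne4$.
\end{thm}

Thus a single bounded geodesic ray forces $M$ to be compact and all geodesics to be closed. No complete superintegrable metric exists on a cylinder, on $S^2\times\rr$, or on $T^*S^2$. In low dimensions the theorem gives full lists.

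\begin{corol}\label{low}
A surface carries a complete superintegrable metric if and only if it is $S^2$, $\rr P^2$ or $\rr^2$. A $3$-manifold carries a complete real-analytic superintegrable metric if and only if it is diffeomorphic to a spherical space form or to $\rr^3$. For closed $3$-manifolds the word ``real-analytic'' can be omitted.
\end{corol}

\begin{rem}{\bf The compact case.} \rm
In case (i), the rational cohomology ring of the universal cover has one generator, as for a symmetric space of rank one; see \cite[Theorem 7.37]{Be}. The metric itself need not be locally symmetric. In \S\ref{spheres} we extend the examples of \cite{MS} to every $S^n$.
\end{rem}

\subsection{Second main result: superintegrability forces analyticity}
Matveev \cite{Ma} conjectured that smooth superintegrable metrics on surfaces are real-analytic, and proved a special case. The question makes sense in every dimension, and also for indefinite metrics, whose study was proposed in \cite[Problem 2]{MS}.

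\begin{ProbB}
Must a smooth superintegrable metric be real-analytic?
\end{ProbB}

A field of hyperplanes is \emph{totally geodesic} if every geodesic tangent to it at one point stays tangent to it.

\begin{thm}\label{an}
Let $g$ be a smooth superintegrable metric of any signature. Every point of an open dense subset of $M$ has a neighbourhood on which at least one of the following holds.
\begin{itemize}
\item[(a)] There are coordinates in which $g$ is real-analytic.
\item[(b)] There is a nowhere vanishing null vector field whose orthogonal complement is totally geodesic.
\end{itemize}
In particular, every superintegrable Riemannian metric is real-analytic on an open dense set.
\end{thm}

\begin{rem}{\bf Sharpness.} \rm
The metrics $dr^2+\rho(r)^2g_{S^{n-1}}$ have $2n-2$ independent integrals for every smooth $\rho>0$, so the number $2n-1$ cannot be lowered. Alternative (b) cannot be dropped, because there are nowhere analytic superintegrable Lorentzian metrics (\S\ref{waves}).
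\end{rem}

\begin{rem}{\bf What is not proved.} \rm
We do not prove that a superintegrable Riemannian metric is analytic at \emph{every} point. For this reason analyticity remains a hypothesis in the last sentence of Theorem \ref{main}.
\end{rem}

\subsection{Additional result: locally superintegrable manifolds}
Flat and hyperbolic manifolds are superintegrable only locally. Theorem \ref{main} also restricts manifolds of this kind.

\begin{corol}\label{local}
Let $g$ be complete, real-analytic, and superintegrable on some non-empty open set. Then the universal cover of $M$ is either compact with periodic geodesic flow, or homeomorphic to $\rr^n$.
\end{corol}

\section{The Jacobian integral and overview of the proofs}

\subsection{Scheme of the proofs}
The integrals may become dependent on a complicated set, and the difficulty is to see what happens there. As in \cite{MS,Ma}, we use that the Poisson bracket of two integrals is an integral. It follows that the degeneracy set is the zero set of a single integral $J$, and that $J$ has only zeros of finite order. There are two cases in Theorem \ref{main}.

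\smallskip\noindent
{\bf Case 1: some geodesic ray is bounded.} We find a closed geodesic, then an open set of closed geodesics, and then carry periodicity across the set $J=0$ (Section \ref{S3}).

\smallskip\noindent
{\bf Case 2: no geodesic ray is bounded.} The geodesics joining two points solve a polynomial system, so B\'ezout's theorem bounds their number. Morse theory then determines the topology (Section \ref{S4}).

\smallskip
For Theorem \ref{an} we view $\{H,F_i\}=0$ as a system for $g$ and the $F_i$ together. Its characteristics come from linear factors of $J$. We remove them by adding integrals that are rational in momenta, whose existence follows from a dimension count (Section \ref{S5}).

\subsection{Two standard facts}
Let $\cala=\bigoplus_d\cala_d$ be the algebra of integrals, graded by degree. The following holds in any signature, see \cite{Th,Wo}.
\begin{itemize}
\item[(K1)] The elements of $\cala_d$ correspond to the parallel sections of a vector bundle with a connection constructed from $g$. The section is formed from derivatives of the coefficients of the integral, and the connection is analytic if $g$ is. Hence $\dim\cala_d<\infty$, and an integral whose coefficients are flat at one point is zero.
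\item[(K2)] For a flat metric in dimension $m$, the local integrals of degree $d$ form a space of dimension
\[
\kappa_m(d)=\frac1m\binom{m+d}{d+1}\binom{m+d-1}{d}=O(d^{2m-2}).
\]
\end{itemize}

\subsection{The Jacobian integral}\label{jac}
Let $X$ be the Hamiltonian vector field of $H$. Put
\[
k=2n-2,\qquad f=(F_2,\dots,F_{2n-1}),\qquad
J=\operatorname{Pf}\big(\{F_i,F_j\}\big)_{i,j=2}^{2n-1}.
\]
Then $J$ is a homogeneous integral. At a point with $p\neq0$, the forms $dF_2,\dots,dF_{2n-1}$ descend to the $k$-dimensional symplectic space $\ker dH/\rr X$, and $J$ is their determinant. So $J\ne0$ exactly where $dF_1,\dots,dF_{2n-1}$ are independent, and there their common kernel is $\rr X$. In particular $J\not\equiv0$.

From here to the end of Section \ref{S4}, $g$ is Riemannian and complete. Let $\varphi_t$ be the geodesic flow on $SM=\{H=\frac12\}$. It preserves $\lambda=p_i\,dx^i$, and $\lambda(X)=1$. A \emph{section} is a small hypersurface $S\subset SM$ transverse to $X$, which we identify with a ball in $\rr^k$. The Jacobian of $f|_S$ is $J$ times a nowhere vanishing function. By Cramer's rule,
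\begin{equation}\label{cramer}
|J|\,|v|\le C\,|df(v)|\qquad\text{for all vectors $v$ tangent to $S$}.
\end{equation}
A \emph{return map} is a local map $\Psi(z)=\varphi_{\tau(z)}(z)$ between two sections, with $\tau$ smooth. It satisfies
\begin{equation}\label{return}
f\circ\Psi=f,\qquad \Psi^*\lambda=\lambda+d\tau .
\end{equation}

\begin{lem}\label{order}
The function $J|_S$ vanishes to finite order at every point.
\end{lem}
\begin{proof}
Suppose that $J|_S$ is flat at $(x_0,p_0)$. Since $J$ is homogeneous and invariant, it is flat there as a function on $T^*M$. Every derivative $\partial_x^\alpha J(x_0,\cdot)$ is then a polynomial that is flat at $p_0$, so it is zero. By (K1), $J\equiv0$, a contradiction.
\end{proof}

The order of $J|_S$ at a point does not depend on $S$. It is upper semicontinuous and constant along orbits.

\section{Case 1: a bounded geodesic}\label{S3}

Let $D_r$ be the real algebraic group of $r$-jets of diffeomorphisms of $(\rr^k,0)$. It acts by composition on the space $E_r$ of $r$-jets at $0$ of maps $\rr^k\to\rr^k$. Its orbits are semialgebraic. Hence each orbit is an embedded submanifold, and its frontier consists of orbits of smaller dimension. The use of these orbits below is borrowed from Gromov's theory of rigid structures \cite{Gr}.

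\begin{lem}\label{closed}
Every non-empty compact invariant set $\Lambda\subset SM$ contains a closed orbit.
\end{lem}
\begin{proof}
Choose $r$ larger than the order of $J$ at every point of $\Lambda$. For $z\in\Lambda$, take a section centred at $z$, and let $O(z)\subset E_r$ be the orbit of the $r$-jet of $f$ at $z$. By \eqref{return}, $O(z)$ does not depend on the section and is constant along the flow.

Among these orbits choose one, $O$, of least dimension. The set $\Lambda'=\{z\in\Lambda:O(z)=O\}$ is non-empty and invariant. It is closed, because the frontier of $O$ contains only smaller orbits.

Let $S$ be a section centred at a point of $\Lambda'$. We claim that $0$ is isolated in $\Lambda'\cap S$. Otherwise there are points $z_j\to0$ of $\Lambda'\cap S$ with $z_j/|z_j|\to v_0\ne0$. The smooth map $\theta(z)=j^r_0f(z+\cdot)$ sends $0$ and all $z_j$ into the submanifold $O$. So $d\theta_0(v_0)=j^r_0\big(df(v_0)\big)$ is tangent to $O$. This means that there is a vector field $v$ with $v(0)=0$ and
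\[
df(v_0-v)=O(|z|^{r+1}).
\]
By \eqref{cramer}, $J=O(|z|^{r+1})$, contrary to the choice of $r$.

Hence $\Lambda'$ is a compact one-dimensional manifold, and its components are closed orbits.
\end{proof}

\begin{lem}\label{regular}
If $\varphi_T(z)=z$ and $J(z)\ne0$, then $\varphi_T=\id$ near $z$.
\end{lem}
\begin{proof}
Take the return map $\Psi$ of a section through $z$ with $\tau(z)=T$. The map $f$ is injective on this section near $z$, so \eqref{return} gives first $\Psi=\id$ and then $d\tau=0$.
\end{proof}

\begin{lem}\label{curve}
Let $\Psi$ be a return map from $S$ to $S$. Let $c(s)$ be a smooth curve in $S$ such that $J(c(s))$ has order $m<\infty$ at $s=0$. If $\Psi(c(s))-c(s)=O(|s|^{m+1})$, then $\Psi(c(s))=c(s)$ for all small $s$.
\end{lem}
\begin{proof}
Put $w=\Psi(c(s))-c(s)$. Since $f\circ\Psi=f$, we have $df_{c(s)}(w)=O(|w|^2)$. Then \eqref{cramer} gives $|s|^m|w|\le C|w|^2$. For small $s$ this is compatible with $w=O(|s|^{m+1})$ only if $w=0$.
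\end{proof}

\begin{prop}\label{spread}
If $\varphi_T=\id$ on a non-empty open set, then $\varphi_T=\id$ on $SM$.
\end{prop}
\begin{proof}
Let $W$ be the interior of the set of fixed points of $\varphi_T$. It is invariant, and $\overline W$ consists of fixed points. Since $SM$ is connected, it suffices to prove that $W$ is closed. We first prove the following.

\smallskip\noindent
$(*)$ \emph{Let $z\in\overline W$. Let $c(s)$ be a curve in a section $S$, with $c(0)=z$, along which $J$ has finite order at $s=0$. Then $c(s)\in W$ for all small $s\ne0$.}

\smallskip
Take the return map $\Psi$ with $\tau(z)=T$. It is the identity on the open subset $W\cap S$ of $S$, which accumulates at $z$. So $\Psi-\id$ is flat at $z$. By Lemma \ref{curve}, the point $c(s)$ is periodic with period $\tau(c(s))$. For small $s\neq0$ we have $J(c(s))\ne0$, so by Lemma \ref{regular} this period is locally constant in $s\ne0$. It tends to $T$ as $s\to0$, so it equals $T$. Lemma \ref{regular} now gives $(*)$.

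Let $z\in\overline W$, and let $m$ be the order of $J$ at $z$. Choose linear coordinates on $S$ and a box $I\times B$ centred at $z$, with $I$ an interval, on which $\partial_1^mJ\neq0$. Along each segment $I\times\{b\}$ the function $J$ has only zeros of finite order. By $(*)$, the intersection of such a segment with $\overline W$ is both open and closed in it.

Again by $(*)$, the central segment meets $W$. Hence so do all nearby segments, and they lie entirely in $\overline W$. Thus $\varphi_T$ fixes a neighbourhood of $z$, that is, $z\in W$.
\end{proof}

\begin{prop}\label{case1}
If some geodesic ray is bounded, then $\varphi_T=\id$ for some $T>0$, and $M$ is compact.
\end{prop}
\begin{proof}
The limit set of the ray in $SM$ is compact and invariant. By Lemma \ref{closed} there is a closed orbit. Let $\Psi$ be its Poincar\'e map on a section centred at one of its points, and let $m$ be the order of $J$ at this point.

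Put $r=2m+1$, and let $G\subset D_r$ be the stabiliser of $j_0^rf$. It contains $j^r_0\Psi$. An element $v$ of the Lie algebra of $G$ satisfies $df(v)=O(|z|^{r+1})$. By \eqref{cramer}, $Jv$ vanishes to order at least $r+1$, so $v=O(|z|^{m+2})$. The algebraic group $G$ has finitely many components. Hence some power of $\Psi$ equals $\id+O(|z|^{m+2})$.

Apply Lemma \ref{curve} to this power and to a line along which $J$ has order $m$. We obtain a closed orbit on which $J\ne0$. By Lemma \ref{regular} and Proposition \ref{spread}, $\varphi_T=\id$ for some $T>0$. So $M$ is complete and has diameter at most $T$, and is therefore compact.
\end{proof}

\section{Case 2: no bounded geodesic. \\ Summary of the proof of the main theorem}\label{S4}

\subsection{Counting geodesics}
By (K1), the coefficients of $J$ are not all flat at any point. Hence $J(x,\cdot)\not\equiv0$ for almost every $x$. Fix such a point $x$. The zero set of $J(x,\cdot)$ has measure zero. Together with Sard's theorem, this shows that almost every $y\in M$ has the following property: along every geodesic segment from $x$ to $y$ we have $J\ne0$, and the endpoints are not conjugate. Fix such a point $y\ne x$.

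\begin{lem}\label{bezout}
The pairs $(p,p')$ of initial and final unit covectors of geodesic segments from $x$ to $y$ take at most $N$ values.
\end{lem}
\begin{proof}
Each pair solves the system
\[
H(x,p)=\tfrac12,\qquad H(y,p')=\tfrac12,\qquad f(x,p)=f(y,p').
\]
It consists of $2n$ polynomial equations in $2n$ unknowns, and the product of the degrees is $N$. By B\'ezout's theorem it suffices to show that these solutions are non-degenerate.

Let $t$ be the length of the segment, and let $(v,v')$ solve the linearised system. We regard $v$ and $v'$ as vertical vectors tangent to $SM$. The vector $d\varphi_t(v)-v'$ is annihilated by all $dF_i$. Since $J\neq0$, it is a multiple of $X$. It is also annihilated by $\lambda$, so it is zero. Thus $v$ defines a Jacobi field that vanishes at both ends, and $v=v'=0$.
\end{proof}

\begin{prop}\label{case2}
If there is no closed geodesic, then $x$ and $y$ are joined by at most $N$ geodesic segments, and $M$ is contractible.
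\end{prop}
\begin{proof}
Two different segments with the same pair $(p,p')$ would differ by a closed geodesic. This proves the first claim.

Every homotopy class of paths contains a geodesic, so $\pi_1(M)$ is finite. Serre \cite[Ch.~IV]{Se} proved that on a complete manifold with non-zero reduced homology any two distinct points are joined by infinitely many geodesic segments. Hence the universal cover of $M$ is acyclic, and so contractible. A non-trivial finite group cannot act freely on a contractible manifold. Therefore $\pi_1(M)$ is trivial.
\end{proof}

\subsection{Analytic metrics}

\begin{prop}\label{proper}
Let $g$ be real-analytic and without closed geodesics. Then for each compact set $C\subset SM$ we have $\varphi_t(C)\cap C=\varnothing$ for all large $|t|$.
\end{prop}
\begin{proof}
Otherwise there are sequences $z_j\to z$ and $z_j'=\varphi_{t_j}(z_j)\to z'$ with $t_j\to\infty$. The integrals are analytic by (K1). Take sections $S\ni z$ and $S'\ni z'$ that are relatively compact balls in larger analytic sections. After small changes we may assume that $z_j\in S$, $z_j'\in S'$ and $J(z_j)\ne0$.

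All pairs $(z_j,z_j')$ lie in the bounded subanalytic set
\[
R=\{(a,b)\in S\times S':\ f(a)=f(b),\ J(a)\ne0,\ J(b)\ne0\}.
\]
Such a set has finitely many components. Moreover, there is a constant $L$ such that any two points of one component are joined inside it by a piecewise $C^1$ path of length at most $L$, see \cite{Ku}. Passing to a subsequence, we join $(z_1,z_1')$ to $(z_j,z_j')$ by such a path $(a(s),b(s))$, $0\le s\le1$. Put
\[
t(s)=t_1+\int_0^s\big(\lambda(\dot b)-\lambda(\dot a)\big)\,ds .
\]

We claim that $\varphi_{t(s)}(a(s))=b(s)$ for all $s$. This holds at $s=0$, and it is a closed condition because the flow is complete. Suppose it holds at $s_0$. Take the return map $\Psi$ from $S$ to $S'$ with $\tau(a(s_0))=t(s_0)$. Since $f$ is injective on $S'$ near $b(s_0)$, we have $\Psi(a(s))=b(s)$ for $s$ near $s_0$. By \eqref{return}, $\tau(a(s))=t(s)$. So the condition is also open, and the claim follows.

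There are no closed geodesics, so $t(1)=t_j$. But $|t(1)-t_1|\le\mathrm{const}\cdot L$, which contradicts $t_j\to\infty$.
\end{proof}

\begin{prop}\label{euclid}
Under the same hypotheses, $M$ is homeomorphic to $\rr^n$, and diffeomorphic to it if $n\ne4$.
\end{prop}
\begin{proof}
We know that $M$ is contractible. This settles $n=2$, so let $n\ge3$.

By Proposition \ref{proper}, the map $\exp_x:T_xM\to M$ is proper. Its degree is $\sum(-1)^{\operatorname{ind}\gamma}$, the sum being taken over the segments $\gamma$ from $x$ to $y$. By \cite[Theorem 17.3]{Mi} this sum is the Euler characteristic of the path space. The path space is contractible, so the degree is $1$.

Let $C\subset M$ be compact, and let $B\subset T_xM$ be a closed ball containing $\exp_x^{-1}(C)$. A contractible manifold of dimension at least two has one end. So there is a compact set $D\supset\exp_x(B)$ with connected complement $U$.

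The set $\exp_x^{-1}(U)$ has exactly one unbounded component $U_0$. The other components have bounded images, and so have degree zero over $U$. Hence $U_0\to U$ is a proper map of degree one, and is therefore surjective on fundamental groups \cite{Ep}. The set $U_0$ lies in the simply connected set $T_xM\setminus B$, which $\exp_x$ maps into $M\setminus C$. Thus every loop in $U$ is contractible in $M\setminus C$.

So $M$ is contractible and simply connected at infinity. Such a manifold is diffeomorphic to $\rr^n$ if $n\ge5$ by \cite{St}, and if $n=3$ by \cite{Ed} and the Poincar\'e conjecture \cite{MT}. It is homeomorphic to $\rr^4$ if $n=4$ by \cite{Fr}.
\end{proof}

\subsection{Summing up: Theorem \ref{main} is proved}
If no geodesic ray is bounded, Propositions \ref{case2}--\ref{euclid} give (ii) and the last sentence of the theorem. If some ray is bounded, Proposition \ref{case1} gives (i), except for the bound on $\pi_1(M)$.

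To obtain this bound, consider two segments from $x$ to $y$ with the same pair $(p,p')$. They differ by a closed geodesic of some length $T$ on which $J\ne0$. By Lemma \ref{regular} and Proposition \ref{spread}, $\varphi_T=\id$. Turning the initial vector of this closed geodesic into its opposite gives a homotopy from the loop to its inverse. The periods of an orbit form a cyclic group, so each pair $(p,p')$ accounts for at most two homotopy classes of paths. Lemma \ref{bezout} gives $|\pi_1(M)|\le2N$.

The two cases exclude each other, since a closed manifold is not contractible. \qed

\begin{proof}[Proof of Corollaries \ref{low} and \ref{local}]
The lists in Corollary \ref{low} are exhaustive by Theorem \ref{main}, because a closed $3$-manifold with finite fundamental group is a spherical space form \cite{MT}. Conversely, $\rr^n$ and $S^n$ are superintegrable by linear integrals. So is every quotient $S^n/\Gamma$, by integrals of higher degree: the algebra generated by the linear integrals of $S^n$ is finite over its $\Gamma$-invariants.

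In Corollary \ref{local}, the local integrals extend to the universal cover by (K1), since local parallel sections of an analytic connection continue along all paths. Theorem \ref{main} then applies to the cover.
\end{proof}

\section{Analyticity}\label{S5}

In this section $g$ has any signature and need not be complete. For a covector $\xi\neq0$ put
\[
\partial_\xi=\xi_i\,\frac{\partial}{\partial p_i},\qquad P_\xi=\partial_\xi H=g^{ij}\xi_ip_j .
\]
We use the following form of semialgebraic cell decomposition \cite[Chapters 2 and 9]{BCR}.
\begin{itemize}
\item[(S)] Let $Z\subset\rr^a\times\rr^b$ be a semialgebraic set with finite fibres over $\rr^a$. Then $\rr^a$ is a finite union of analytic submanifolds, over each of which $Z$ is a finite disjoint union of graphs of analytic maps. The graphs can be chosen compatible with finitely many given semialgebraic subsets of $Z$.
\end{itemize}
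A continuous map from an open set to $\rr^a$ sends some non-empty open subset into one of these submanifolds, because they are locally closed.

\subsection{Rational integrals along a hyperplane}

\begin{lem}\label{flat}
Let $\mathcal W$ be a finite-dimensional space of smooth vector-valued functions on an open set. There is an open dense subset with the following property: an element of $\mathcal W$ that is flat at a point of this subset vanishes near that point.
\end{lem}
\begin{proof}
Let $K_r(x)\subset\mathcal W$ consist of the elements with zero $r$-jet at $x$. In a given open set, choose $x$ and $r$ for which $\dim K_r(x)$ is least. Near this point $K_r=K_{r+1}$ is a smooth subbundle of the trivial bundle with fibre $\mathcal W$.

Let $s$ be a local section of it. Differentiating the identity $j_x^r(s(x))=0$ and using $s(x)\in K_{r+1}(x)$, we find $\partial_is(x)\in K_r(x)$. So $K_r$ is locally constant, and its elements vanish on a neighbourhood.
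\end{proof}

The next proposition is the main step.

\begin{prop}\label{key}
Let $\xi$ be a smooth $1$-form on an open set $U$ such that $g(\xi,\xi)$ is nowhere zero and $P=P_\xi$ divides $J$. Then there are $a,b\in\cala$, an integer $m\ge0$ and a non-empty open subset of $U$ on which
\[
a=P^m\alpha,\qquad b=P^m\beta .
\]
Here $\alpha,\beta$ are polynomial in momenta with smooth coefficients, and at each point of this subset $P$ does not divide $\beta\,\partial_\xi\alpha-\alpha\,\partial_\xi\beta$.
\end{prop}
\begin{proof}
Choose coordinates $(t,y^1,\dots,y^{n-1})$ in which the vector field dual to $\xi$ is $\partial_t$. Then $P=p_t$. By Lemma \ref{flat} and Baire's theorem, we can choose the origin so that the following holds: if the Taylor series of an integral is divisible by $p_t^m$, then so is the integral itself near the origin.

By (K1), Taylor expansion embeds $\cala$ in $\rr[[t,y]][p_t,p_y]$. Let $K$ be the field of fractions of $\cala$. It is closed under the Poisson bracket. For $h\in K$, let $\nu(h)$ be its order along $p_t=0$. If $\nu(h)\ge0$, let $\bar h$ be the restriction of $h$ to $p_t=0$.

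It suffices to find $h=a/b\in K$ with $\nu(h)=0$ and $\overline{\partial_\xi h}\ne0$. Suppose that there is no such $h$.

\smallskip\noindent
\emph{Step 1: the restrictions are integrals of an $(n-1)$-dimensional metric.}
Since $\nu(J)>0$, the values of $\nu$ form a group $e\zz$ with $e\ge1$. Choose $u\in K$ with $\nu(u)=e$. We have $\partial_\xi p_t=g(\xi,\xi)\ne0$. So if $e=1$, the element $h=1+u$ contradicts our assumption. Thus $e\ge2$.

Let $\nu(h)=0$. Up to the sign convention for the bracket,
\[
\{u,h\}=e\,p_t^{e-1}\;\overline{(u/p_t^{e})}\;\partial_t\bar h+O(p_t^{e}).
\]
The left side lies in $K$, and $e-1\notin e\zz$. Hence $\partial_t\bar h=0$.

This applies in particular to $H$. The form $\bar H$ is non-degenerate in $p_y$, because $\xi$ is not null. Restricting $\{H,h\}=0$ to $p_t=0$, we obtain
\begin{equation}\label{reduced}
\partial_t\bar h=0,\qquad\{\bar H,\bar h\}=0\qquad\text{whenever }\nu(h)=0,
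\end{equation}
where the bracket is taken in the variables $(y,p_y)$.

\smallskip\noindent
\emph{Step 2: there are too few such integrals.}
For $0\le m\le d$, put
\[
V_{d,m}=\big\{\,\overline{a/p_t^m}\ :\ a\in\cala_d,\ \nu(a)\ge m\,\big\}.
\]
Then $\dim\cala_d=\sum_m\dim V_{d,m}$.

Suppose that $V_{d,m}\ne0$. It lies in the factorial ring $\rr[[t,y]][p_y]$. Divide it by the greatest common divisor of its elements, and call the result $V$. The elements of $V$ are homogeneous in $p_y$ of one degree $d'\le d$.

Let $D$ be either of the derivations $\partial_t$ and $\{\bar H,\cdot\}$. By \eqref{reduced}, $b\,Da=a\,Db$ for all $a,b\in V$. The elements of $V$ have no common factor, so each non-zero $b\in V$ divides $Db$. Hence there is an element $\mu_D$ of the ring such that $Da=\mu_Da$ for all $a\in V$.

The equation for $D=\partial_t$ shows that restriction to $t=0$ is injective on $V$. The other equation shows that the part of $a|_{t=0}$ of lowest order in $y$ is an integral of the flat metric $\bar H|_{y=0}$. Filtering $V$ by this order and using (K2), we get
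\[
\dim V_{d,m}\le\kappa_{n-1}(d')=O(d^{2n-4}).
\]

Therefore $\sum_{j\le d}\dim\cala_j=O(d^{2n-2})$. But the monomials in $F_1,\dots,F_{2n-1}$ are linearly independent, so this sum is at least $c\,d^{2n-1}$ with $c>0$. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{an}}
It suffices to find, in any non-empty open set $U$, a smaller one on which (a) or (b) holds. We shrink $U$ several times.

\smallskip\noindent
\emph{The linear factors of $J$.}
By (K1) and (S), we may assume that $J(x,\cdot)\not\equiv0$ on $U$, and that its real linear factors are $P_{\xi_1},\dots,P_{\xi_r}$, with smooth $\xi_j$ and constant multiplicities. We may also assume that each function $g(\xi_j,\xi_j)$ vanishes either everywhere or nowhere.

Write $J=P_{\xi_j}^mJ_1$, where $P_{\xi_j}$ does not divide $J_1$. From $\{H,J\}=0$ we see that $P_{\xi_j}$ divides $\{H,P_{\xi_j}\}$. So the field of hyperplanes $\ker\xi_j$ is totally geodesic. If some $\xi_j$ is null, then (b) holds.

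Assume now that no $\xi_j$ is null. Applying Proposition \ref{key} to each of them in turn, we obtain $a_j,b_j,\alpha_j,\beta_j$ on a common open set.

\smallskip\noindent
\emph{The coordinates.}
Fix a point $x_0$. The group $GL_n(\rr)$ acts on tuples of polynomials in $p$. This action is locally free at $(F_1,\dots,F_{2n-1})(x_0,\cdot)$, because by \S\ref{jac} no non-zero vertical vector is annihilated by all $dF_i$ at a point where $J\ne0$ and $p\neq0$.

Using an analytic transversal to the orbit, we assign to each nearby tuple a positive definite quadratic form $\gamma^{ij}p_ip_j$. We do so analytically, and equivariantly for matrices close to the identity. This defines an auxiliary smooth Riemannian metric $\gamma$ near $x_0$.

Pass to harmonic coordinates for $\gamma$ that have the same differentials at $x_0$ as the old coordinates. In these coordinates
\begin{equation}\label{gauge}
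\partial_i\big(\sqrt{\det(\gamma_{kl})}\;\gamma^{ij}\big)=0 .
\end{equation}

\smallskip\noindent
\emph{The system.}
Let $u(x)$ be the vector of all coefficients of the $F_i$, $a_j$ and $b_j$. The polynomial $a_j(x,\cdot)$ is non-zero, so it has finitely many linear factors. Normalise the coefficients of $P_{\xi_j}$ to have unit length. By (S), on a smaller open set the coefficients of $\alpha_j$ and $\beta_j$ are analytic functions of $u$. We extend these functions analytically to a full neighbourhood in the $u$-space.

Then $u$ satisfies \eqref{gauge} and
\[
\{H,F\}=0\quad(F=F_i,\,a_j,\,b_j),\qquad
\beta_j\{H,\alpha_j\}-\alpha_j\{H,\beta_j\}=0 .
\]
This is a system of the form $\sum_iB^i(u)\,\partial_iu=0$ with analytic matrices $B^i$.

We claim that its symbol is injective. Let $\xi\ne0$ be real, and let $\delta u$ be in the kernel of the symbol at $\xi$. Then
\begin{align}
P_\xi\,\delta F&=\delta H\;\partial_\xi F\qquad(F=F_i,\,a_j,\,b_j),\label{s1}\\
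P_\xi\,(\beta_j\,\delta\alpha_j-\alpha_j\,\delta\beta_j)&=\delta H\,(\beta_j\,\partial_\xi\alpha_j-\alpha_j\,\partial_\xi\beta_j).\label{s2}
\end{align}

If $\xi$ is proportional to some $\xi_j$, then \eqref{s2} shows that $P_\xi$ divides $\delta H$. Otherwise there is $p\ne0$ with $P_\xi(p)=0$ and $J(p)\ne0$. At this point $\partial_\xi F_i\ne0$ for some $i$, and \eqref{s1} gives the same conclusion.

So $\delta H=P_\xi\cdot(w^ip_i)$ for some vector $w$, and $\delta F=(w^ip_i)\,\partial_\xi F$. This is the action of an element of $\mathfrak{gl}_n$. By equivariance,
\[
\delta\gamma^{ij}=w^i\gamma^{jk}\xi_k+w^j\gamma^{ik}\xi_k .
\]
The symbol of \eqref{gauge} then reduces to $\gamma(\xi,\xi)\,w=0$. Hence $w=0$ and $\delta u=0$, as claimed.

Applying the operator $\sum_jB^j(u)^{\top}\partial_j$ to the system, we obtain a determined analytic system of second order with positive definite symbol. By Morrey's theorem \cite{Mo}, its smooth solution $u$ is real-analytic. The coefficients of $H$ are among the components of $u$, so (a) holds. \qed

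\section{Examples}

\subsection{Non-round spheres of every dimension}\label{spheres}
By \cite[Theorem 6.1]{MS}, there are analytic metrics $h_x^{-2}(dx^2+dy^2)$ of non-constant curvature on $S^2$ that have the integrals
\[
\cos(y+\phi)\,(a_0p_x^3+a_2p_xp_y^2)+\sin(y+\phi)\,(a_1p_x^2p_y+a_3p_y^3).
\]
Here $a_i=a_i(x)$, and $\phi$ is any constant.

Replace $dy^2$ by the round metric on the unit sphere $\{\theta\in\rr^n:|\theta|=1\}$. This gives an $O(n)$-invariant metric on $S^n$. Each of its geodesics lies in a totally geodesic copy of the original surface. Therefore, for every $e\in\rr^n$, the function
\[
\langle e,\theta\rangle\,(a_0p_x^3+a_2p_x|p_\theta|^2)-\langle e,p_\theta\rangle\,(a_1p_x^2+a_3|p_\theta|^2)
\]
is an integral. It extends over the poles by (K1). Together with $H$ and the angular momenta, these functions provide $2n-1$ independent integrals.

\subsection{Lorentzian plane waves}\label{waves}
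Let $A(u)$ be any smooth function, and consider the metric $2\,du\,dv+A(u)x^2du^2+dx^2$ on $\rr^3$. Its Hamiltonian is
\[
H=p_up_v-\tfrac12A(u)x^2p_v^2+\tfrac12p_x^2 .
\]
Let $\psi_1,\psi_2$ be a basis of solutions of $\psi''=A\psi$. Direct differentiation shows that
\[
H,\qquad p_v,\qquad\psi_ip_x-\psi_i'\,x\,p_v\quad(i=1,2),\qquad p_v(2vp_v+xp_x)-2uH
\]
are integrals. The last one is of the kind found by Keane and Tupper \cite{KT}. For fixed $u$ and $p_v\ne0$, the values of these five integrals determine $p_v,x,p_x,p_u,v$ smoothly, so they are independent.

The form $du$ is parallel, and the Ricci tensor is $-A(u)\,du^2$. So if the metric is analytic in some coordinates, then $u$ and $A(u)$ are analytic in them, and $A$ is an analytic function. A nowhere analytic $A$ thus gives a nowhere analytic superintegrable metric. Alternative (b) of Theorem \ref{an} holds with the field $\partial_v$.

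\section{Conclusion}

In every dimension and for integrals of any degree, a complete superintegrable manifold is either compact with periodic geodesic flow, or contractible. A superintegrable Riemannian metric is analytic on an open dense set. These results lead to the following questions.

\begin{prob}
Is a superintegrable Riemannian metric in dimension $n\ge3$ analytic at every point?
\end{prob}

The proof of Theorem \ref{an} applies near any point where $J(x,\cdot)$ is non-zero and has no real linear factor. A positive answer would remove the hypothesis of analyticity from Theorem \ref{main} and both corollaries.

\begin{prob}
Is every closed simply connected superintegrable manifold either diffeomorphic to a sphere or isometric to a symmetric space of rank one?
\end{prob}

\begin{prob}
Is every closed, locally superintegrable manifold with infinite fundamental group locally symmetric?
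\end{prob}

In the analytic case, Corollary \ref{local} shows that such a manifold is aspherical.

\end{document}
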